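\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]
\newenvironment{subproof}[1][\proofname]{\begin{proof}[#1]}{\end{proof}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ba}{\backslash}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\cl}{cl}
\setlist[enumerate]{label=\rm(\roman*)}

\begin{document}
\title{On matroids with the $(t,\ell)$-property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05B35}

\begin{abstract}
A matroid has the \emph{weak $(t,\ell)$-property} if any $t$ of its elements lie in a circuit, and in a cocircuit, of size at most $\ell$. Brettell, Campbell, Chun, Grace and Whittle showed that large matroids in which these sizes are exactly $2t$ are generalised spikes. We treat all $\ell\ge 2t$, and show that spike structure is forced precisely when $\ell<3t$. In that range, all but boundedly many elements fall into pairs that no small circuit or cocircuit splits, and removing a small number of elements leaves a direct sum of copies of $U_{1,2}$. We determine this number, in the worst case, to within a polylogarithmic factor. For $n$-element matroids with $2t+4\le\ell<3t$ it is $n^{(c-t-1)/(c-2)}$, where $c=\lfloor \ell/2\rfloor$. When $\ell\ge3t$, every matroid is a minor of a matroid with the property that is only about three times as large. We also find the corresponding threshold when circuits and cocircuits have different parameters.
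\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $t$, a \emph{$t$-spike} is a matroid whose elements can be split into pairs, called \emph{arms}, so that any $t$ arms together form both a circuit and a cocircuit. The $2$-spikes are the usual tipless spikes, and the $1$-spikes are the direct sums of copies of $U_{1,2}$. A matroid has the \emph{$(t,\ell)$-property} if any $t$ of its elements lie in a circuit of size $\ell$ and in a cocircuit of size $\ell$. Brettell, Campbell, Chun, Grace and Whittle~\cite{bccgw} proved that only finitely many matroids have this property when $\ell<2t$, and that all large matroids with the $(t,2t)$-property are $t$-spikes. The case $t=2$ of the latter result is due to Miller~\cite{miller}.

The \emph{$(t_1,\ell_1,t_2,\ell_2)$-property} is defined in the same way, using $(t_1,\ell_1)$ for circuits and $(t_2,\ell_2)$ for cocircuits. It is suggested in~\cite{bccgw} that, for suitable parameters, large matroids with this property should be structured. Brettell and Grace~\cite{bg} confirmed this when $\ell_1=2t_1$ and $\ell_2=2t_2$. Under connectivity hypotheses, Tutte~\cite{tutte} dealt with the $(1,3)$-property, and Oxley, Pfeil, Semple and Whittle~\cite{opsw} with the $(2,4,1,3)$- and $(2,4,1,4)$-properties. Cyclic variants are studied in~\cite{bcfs,bst}. We know of no earlier structural result for the $(t,\ell)$-property with $t\ge2$ and $\ell>2t$.

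We determine which parameters force structure, and how much. To make the question monotone in $\ell$, we say that $M$ has the \emph{weak $(t,\ell)$-property} if $|E(M)|\ge t$ and any $t$ elements lie in a circuit, and in a cocircuit, of size \emph{at most} $\ell$. Throughout, implicit constants depend only on the parameters of the property. For $t,d\ge2$, let
\[\alpha(t,d)=\frac{d-1}{t+d-2}.\]
The main theorem says that spike structure persists for all $\ell<3t$.

\begin{theorem}\label{main}
Let $2t\le\ell<3t$ and $d=\lfloor\ell/2\rfloor-t$. Let $M$ be an $n$-element matroid with the weak $(t,\ell)$-property. Then $E(M)$ has a partition into a set $E_0$ of size $O(1)$ and pairs $A_1,\dots,A_m$ such that
\begin{enumerate}
\item each circuit or cocircuit of size at most $\ell$ contains or avoids each $A_i$,
\item $\lambda_M(\bigcup_{i\in I}A_i)\le\delta$ for all $I\subseteq\{1,\dots,m\}$, and
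\item $M$ has a minor on at least $n-\delta$ elements that is a $1$-spike whose arms are among the $A_i$,
\end{enumerate}
where
\[\delta=\begin{cases}O(1)&\text{if $d=0$,}\\ O(\log n)&\text{if $d=1$,}\\ O\big(n^{\alpha(t,d)}(\log n)^{O(1)}\big)&\text{if $d\ge2$.}\end{cases}\]
\end{theorem}

Here $d<t/2$, so the exponent is always less than $1/3$. Both this exponent and the bound $3t$ are best possible, even for the original $(t,\ell)$-property. In fact, the part of $M$ that is not spike-like can be arbitrary.

\begin{theorem}\label{sharp}\leavevmode
\begin{enumerate}
\item For all $t,d\ge2$ there exists $\varepsilon>0$ such that, for all large $n$, every matroid with at most $\varepsilon n^{\alpha(t,d)}/\log n$ elements is a minor of a matroid on at most $n$ elements with the $(t,2t+2d)$-property.
\item For all $t\ge1$, every $k$-element matroid is a minor of a matroid on $3k+O(1)$ elements with the $(t,3t)$-property.
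\end{enumerate}
\end{theorem}

\noindent (When $t=1$, the matroids in (ii) are not $3$-connected, so there is no conflict with Tutte's characterisation of wheels and whirls.)

Removing an element lowers branch-width by either zero or one, a $1$-spike has branch-width at most two, and $U_{k,3k}$ has branch-width at least $k$. So the two theorems have the following consequence.

\begin{corollary}\label{width}
For $\ell\ge2t$, the largest branch-width of a matroid on at most $n$ elements with the weak $(t,\ell)$-property is
\begin{enumerate}
\item $O(1)$ if $\ell<3t$ and $\ell\le2t+1$,
\item $O(\log n)$ if $\ell<3t$ and $\ell\le2t+3$,
\item $n^{\alpha(t,\lfloor\ell/2\rfloor-t)}$, up to a polylogarithmic factor, if $2t+4\le\ell<3t$, and
\item $\Theta(n)$ if $\ell\ge3t$.
\end{enumerate}
\end{corollary}

The bound in (ii) is attained for $(t,\ell)=(3,8)$. We do not know whether it can be improved to a constant when $t\ge4$. As we explain in Section~\ref{sec:con}, such an improvement would prove a case of a conjecture of Geelen on independent flats.

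The weak $(t_1,\ell_1,t_2,\ell_2)$-property is defined analogously. Here too we find the exact boundary between structured and unstructured classes, although with a coarser error term.

\begin{theorem}\label{four}
Let $\ell_1\ge2t_1$ and $\ell_2\ge2t_2$.
\begin{enumerate}
\item If $\lfloor\ell_1/t_1\rfloor+\lfloor\ell_2/t_2\rfloor\le5$, then every $n$-element matroid with the weak $(t_1,\ell_1,t_2,\ell_2)$-property has a minor on $n-o(n)$ elements that is a direct sum of copies of $U_{1,2}$, $U_{1,3}$ and $U_{2,3}$.
\item Otherwise, every $k$-element matroid is a minor of a matroid on at most $4k+O(1)$ elements with the weak $(t_1,\ell_1,t_2,\ell_2)$-property.
\end{enumerate}
\end{theorem}

The pairs in Theorem~\ref{main} are found in Section~\ref{sec:virtual}. The exponent comes from a result on set systems in Section~\ref{sec:gen}, which is the heart of the argument. We deduce Theorem~\ref{main} in Section~\ref{sec:main}. Theorems~\ref{sharp} and~\ref{four} are proved in Sections~\ref{sec:con} and~\ref{sec:four}.

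\section{Preliminaries}

For undefined matroid terms, see Oxley~\cite{oxley}. We write $[n]=\{1,\dots,n\}$, and abbreviate $S\cup\{x\}$ and $S-\{x\}$ to $S+x$ and $S-x$. Given sets $A_i$, we write $A_I=\bigcup_{i\in I}A_i$. The \emph{nullity} of $X$ is $|X|-r(X)$, and $\lambda(X)=r(X)+r^*(X)-|X|$. A \emph{cycle} is a union of circuits. If $Z$ is a cycle of $M$, then $Z-X$ is a cycle of $M/X$. By \emph{orthogonality}, no circuit shares exactly one element with a cocircuit.

A list of sets is a \emph{sunflower} with \emph{kernel} $J$ if any two of its terms have intersection $J$. The Sunflower Lemma~\cite{er} says that, for all $s$ and $k$, every sufficiently long list of sets of size at most $s$ has $k$ terms that form a sunflower.

A \emph{polymatroid} on a finite set $V$ is a non-decreasing submodular function $g:2^V\to\mathbb R$ with $g(\emptyset)=0$. A \emph{separator} of $S\subseteq V$ is a set $A\subseteq S$ with $g(A)+g(S-A)=g(S)$. In this case $g(X)=g(X\cap A)+g(X-A)$ for all $X\subseteq S$. The minimal non-empty separators of $S$ partition $S$, and are its \emph{components}. A set with exactly one component is \emph{connected}. Every connected subset of $S$ lies in a component of $S$. For the next lemma, see \cite[Chapter~48]{schrijver}.

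\begin{lemma}[Dilworth truncation]\label{dilworth}
Let $H$ be a polymatroid on $V$, and let $0\le\mu\le H(\{x\})$ for all $x\in V$. Let $g(S)$ be the minimum of $\sum_i(H(S_i)-\mu)$ over all partitions of $S$ into non-empty sets $S_i$. Then $g$ is a polymatroid.
\end{lemma}

We call $g$ the \emph{$\mu$-truncation} of $H$. The cells of a minimising partition are separators, so $g(S)=H(S)-\mu$ whenever $S$ is connected for $g$.

We also need the following form of the Lov\'asz Local Lemma. It is obtained from \cite[Lemma~5.1.1]{as} by giving $A$ the weight $2^{s(A)}\Pr(A)$.

\begin{lemma}\label{lll}
Consider finitely many independent random variables and finitely many events, where each event $A$ is determined by a specified set of $s(A)\ge1$ variables. Suppose that, for each variable, the sum of $2^{s(A)}\Pr(A)$ over the events involving it is at most $1/2$. Then, with positive probability, none of the events occurs.
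\end{lemma}

\section{Virtual circuits and pairs}\label{sec:virtual}

For $t\ge2$, an arm of a large $t$-spike is not a circuit, but it can be completed to one while avoiding any given small set. We abstract this behaviour. Let $K\ge L$ be positive integers.

\begin{definition}
A non-empty set $P\subseteq E(M)$ is a \emph{virtual circuit} of $M$ (with respect to $K$ and $L$) if, for every $Z\subseteq E(M)-P$ with $|Z|\le K$, some circuit of size at most $L$ contains $P$ and avoids $Z$. A \emph{virtual cocircuit} of $M$ is a virtual circuit of $M^*$.
\end{definition}

\begin{lemma}\label{orth}
Let $P$ be a virtual circuit, and let $Q$ be either a cocircuit of size at most $K$ or a virtual cocircuit. Then $|P\cap Q|\ne1$.
\end{lemma}
\begin{proof}
In either case $|Q|\le K$, so some circuit $C$ of size at most $L$ contains $P$ and avoids $Q-P$. In either case, some cocircuit $D$ contains $Q$ and avoids $C-Q$. Now $C\cap D=P\cap Q$, and the lemma follows by orthogonality.
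\end{proof}

The next proof eliminates the kernel of a sunflower of circuits, an idea taken from \cite[Section~3]{bccgw}.

\begin{lemma}\label{most}
Let $L\ge\ell(\ell+1)$, and suppose that any $t$ elements of $M$ lie in a circuit of size at most $\ell$. Then the number of elements that are in no virtual circuit of size at most $\lfloor\ell/t\rfloor$ is bounded by a function of $t$, $\ell$ and $K$.
\end{lemma}
\begin{proof}
Let $a=\lfloor\ell/t\rfloor$, and let $U$ be the set of elements in question.

\begin{sublemma}\label{witness}
Each $e\in U$ lies in a set $Z_e$, of size bounded in terms of $a$ and $K$, such that $|C\cap Z_e|>a$ for every circuit $C$ with $e\in C$ and $|C|\le L$.
\end{sublemma}
\begin{subproof}
For each set $P$ with $e\in P$ and $|P|\le a$, there is a set $Z(P)\subseteq E(M)-P$ of size at most $K$ that meets every circuit of size at most $L$ containing $P$. Let $Z^1=\{e\}$, and obtain $Z^{i+1}$ from $Z^i$ by adding $Z(P)$ for every such $P\subseteq Z^i$. By induction, each circuit $C$ as in the claim has $|C\cap Z^i|\ge i$ for $i\le a+1$. So we may take $Z_e=Z^{a+1}$.
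\end{subproof}

Suppose that $U$ is sufficiently large. After passing to a large subset of $U$, the sets $Z_e$ form a sunflower with kernel $J$. Choose many disjoint $t$-subsets $T_k$ of $U$, and circuits $C_k\supseteq T_k$ of size at most $\ell$. The sets $Z_e-J$ are pairwise disjoint, so some $e_k\in T_k$ satisfies
\begin{equation}\label{cheap}|C_k\cap(Z_{e_k}-J)|\le a.\end{equation}
After passing to a subfamily, the sets $C_k\cup Z_{e_k}$ form a sunflower with kernel $J'\supseteq J$. Discard the indices with $e_k\in J'$. By the pigeonhole principle, we may assume that $C_k\cap J'$ is the same set $J''$ for all $k\in[\ell+1]$.

Let $W=\bigcup_{k\in[\ell+1]}(C_k-J'')$ and $W'=W-\{e_1,\dots,e_{\ell+1}\}$. As $C_k-e_k\subseteq W'\cup J''$ for each $k$, we have $r(W)\le r(W')+\ell$. Hence some $e_k$ is not a coloop of $M|W$, and lies in a circuit $C\subseteq W$. Now $|C|\le L$ and $C\cap Z_{e_k}\subseteq C_k\cap(Z_{e_k}-J)$. So \eqref{cheap} contradicts~\ref{witness}.
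\end{proof}

\begin{lemma}\label{pairs}
Let $M$ have the weak $(t,\ell)$-property, where $\ell<3t$. Then $E(M)$ has a partition into a set $E_0$ of size $O(1)$ and pairs $A_1,\dots,A_m$ such that each circuit or cocircuit of size at most $\ell$ contains or avoids each $A_i$.
\end{lemma}
\begin{proof}
Take $K=L=\ell(\ell+1)$, and let $A_1,\dots,A_m$ be the pairs that are both virtual circuits and virtual cocircuits. By Lemma~\ref{orth} and its dual, they are disjoint, and none is split by a circuit or cocircuit of size at most $\ell$. By Lemma~\ref{most} and its dual, all but $O(1)$ elements lie in a virtual circuit $P$ and a virtual cocircuit $Q$, each of size at most two. Then $|P\cap Q|\ge2$ by Lemma~\ref{orth}, so $P=Q$ is one of the $A_i$.
\end{proof}

This already settles the first case beyond $\ell=2t$ for the original property.

\begin{corollary}
For $t\ge2$, only finitely many matroids have the $(t,2t+1)$-property.
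\end{corollary}
\begin{proof}
Apply Lemma~\ref{pairs} to such a matroid $M$. For each $t$-set $I\subseteq[m]$, a $(2t+1)$-element circuit through a transversal of the corresponding pairs has the form $A_I+z$ with $z\in E_0$. If $M$ is large, then the same $z$ arises from $2t+1$ disjoint sets $I$. By orthogonality, $z$ is then in no $(2t+1)$-element cocircuit; a contradiction.
\end{proof}

\section{Generating sets}\label{sec:gen}

Let $\mathcal C$ be a family of subsets of a finite set $\Omega$. For $X\subseteq\Omega$, let $\langle X\rangle$ be obtained from $X$ by repeating the following step for as long as possible: if a member of $\mathcal C$ has exactly one element outside the current set, add that element. This is a closure operator. We say that $X$ \emph{generates} $\Omega$ if $\langle X\rangle=\Omega$. In this section we prove the following.

\begin{theorem}\label{generate}
Let $0\le d<t/2$ and $|\Omega|=m\ge2$. Suppose that each $t$-subset of $\Omega$ lies in a member of $\mathcal C$ of size at most $t+d$. Then $\Omega$ has a generating set of size $O(1)$ if $d=0$, of size $O(\log m)$ if $d=1$, and of size $O(m^{\alpha(t,d)}(\log m)^{O(1)})$ if $d\ge2$.
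\end{theorem}

Closure systems of this kind are spanoids in the sense of Dvir, Gopi, Gu and Wigderson~\cite{dggw}, and we follow their general scheme of alternating random sampling with contraction. Their bounds assume that each element is generated by linearly many disjoint small sets. We have no such hypothesis, and the members of $\mathcal C$ through an element may be strongly correlated. We handle this by sampling different coordinates at different rates. The rates come from the next lemma.

\begin{lemma}\label{poly}
Let $0<\mu\le1/3$, $\beta=1-\mu$ and $\sigma\ge\mu/2$. Let $H$ be a polymatroid on the disjoint union $V=V_1\cup V_2$, where $|V_1|\ge2$, such that
\begin{enumerate}[label=\rm(\alph*)]
\item $\mu\le H(\{x\})\le1$ for all $x\in V$,
\item $H(J)\ge(\beta+\sigma)|J|$ for all $J\subseteq V_1$, and
\item $\beta(|V_2|-1)+\mu\le\sigma|V_1|$.
\end{enumerate}
Then there exist $e\in V_1$ and $y\in V-e$ such that $\{e\}$ is a component of $V-y$ for the $\mu$-truncation $g$ of $H$.
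\end{lemma}
\begin{proof}
All components are taken with respect to $g$. For $S\subseteq V$, let
\begin{gather*}
\nu(S)=\beta|S|-g(S),\qquad \nu_0(S)=\beta|S|-H(S)+\mu,\\
w(S)=\beta|S\cap V_2|-\sigma|S\cap V_1|.
\end{gather*}
Both $\nu$ and $\nu_0$ are supermodular. By (a), $g(\{x\})\le\beta$ for all $x$, so $\nu$ is non-decreasing and non-negative. For non-empty $S$ we have $\nu(S)\ge\nu_0(S)$, with equality if $S$ is connected. By (b),
\begin{equation}\label{nuw}\nu_0(S)\le w(S)+\mu.\end{equation}

Call a connected set \emph{proper} unless it is a single element of $V_1$. Every proper set $S$ has $w(S)>-\mu$ and meets $V_2$. This is clear if $|S|=1$. Otherwise $g(S)<\sum_{x\in S}g(\{x\})$, so $\nu(S)>0$. Then $w(S)>-\mu\ge-2\sigma$ by \eqref{nuw}, and hence $S\not\subseteq V_1$.

Suppose that the lemma fails. Then all components of all sets $V-y$ are proper, and therefore so are the components of $V$. By (c), $w(V)\le\beta-\mu$. As $\beta-\mu>0$, some component $A$ of $V$ has $w(A)\le\beta-\mu$. By \eqref{nuw},
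\begin{equation}\label{nuA}\nu(A)\le\beta.\end{equation}
For $y\in A\cap V_2$, the components of $A-y$ are components of $V-y$, so they are proper. Since $w(A-y)\le-\mu$, at least two of them have $w<0$. Let $\mathcal N$ be the collection of all components with $w<0$ that arise in this way, as $y$ ranges over $A\cap V_2$. Then $\mathcal N\ne\emptyset$, and each member of $\mathcal N$ meets $V_2$.

\begin{sublemma}\label{jump}
Let $P$ be an inclusion-minimal member of $\mathcal N$, and let $z\in P\cap V_2$. Then $\nu(A)-\nu(A-z)>\beta-\mu$. Moreover, there is a set $W\subseteq A$ with $\nu(W)>\beta-\mu$ that avoids some member of $\mathcal N$.
\end{sublemma}
\begin{subproof}
Choose $y\in A\cap V_2$ such that $P$ is a component of $A-y$. Let $Q$ be the component of $A-z$ containing $y$, and let $W=P\cup Q$. Every other component of $A-z$ is a connected subset of $A-y$, so it avoids $P$ or is properly contained in $P$. Those contained in $P$ have $w\ge0$, by minimality. It follows that any component of $A-z$ with $w<0$, other than $Q$, avoids $W$; and there is such a component. It also follows that
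\[w(P\cap Q)\le w(P-z)<-\beta.\]
Using \eqref{nuw}, we obtain
\[\nu(W)\ge\nu_0(W)\ge\nu_0(P)+\nu_0(Q)-\nu_0(P\cap Q)>\nu(P)+\nu(Q)+\beta-\mu.\]
On the other hand, $Q$ is a separator of $W-z$, so
\[\nu(W-z)=\nu(Q)+\nu((P-Q)-z)\le\nu(Q)+\nu(P).\]
Thus $\nu(W)\ge\nu(W)-\nu(W-z)>\beta-\mu$. By supermodularity, $\nu(A)-\nu(A-z)>\beta-\mu$ as well.
\end{subproof}

Take $W$ as in \ref{jump}. Some minimal member $P'$ of $\mathcal N$ avoids $W$. Applying \ref{jump} again, to an element $z'\in P'\cap V_2$, gives
\[\nu(A)>\beta-\mu+\nu(A-z')\ge\beta-\mu+\nu(W)>2(\beta-\mu)\ge\beta,\]
since $\mu\le1/3$. This contradicts \eqref{nuA}.
\end{proof}

\begin{lemma}\label{sample}
Let $0<\alpha<1/3$ and $0<\gamma\le1$. Let $V$ be the disjoint union of $V_1$ and $V_2$, where $|V_1|=p\ge2$, $|V_2|=q$ and $(1-\alpha)(q-1)\le\alpha(p-1)$. There exists $\kappa$ such that the following holds for every set $U$ of sufficiently large size $u$. If $\cF\subseteq U^V$ has at least $\gamma u^p$ members, no two of which agree on $V_1$, then there exist $e\in V_1$, $y\in V-e$ and $W,Z\subseteq U$ such that
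\begin{enumerate}
\item $|W|\ge u^{1-\alpha}(\log u)^{-\kappa}(|Z|+1)$, and
\item for each $w\in W$, some $\tau\in\cF$ has $\tau_e=w$ and $\tau_x\in Z$ for all $x\in V-\{e,y\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first pass to a nearly regular subfamily. For $\tau\in\cF$ and $S\subseteq V$, let $n_S(\tau)$ count the members of $\cF$ that agree with $\tau$ on $S$. Then $1\le n_S(\tau)\le u^p$. Let $\Lambda=(1+p\log_2u)^{2^{p+q}}$. By the pigeonhole principle, there are numbers $D_S$ and a family $\cF'\subseteq\cF$ with $|\cF'|\ge|\cF|/\Lambda$ such that $D_S\le n_S(\tau)<2D_S$ for all $\tau\in\cF'$ and all $S$.

Let $N_S$ be the number of distinct restrictions to $S$ of members of $\cF'$. Let $H(S)$ be the Shannon entropy, to base $u$, of the restriction to $S$ of a uniformly random member of $\cF'$. Then $H$ is a polymatroid with $H(\{x\})\le1$ for all $x$. Each restriction has probability at most $2D_S/|\cF'|$, so
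\[\frac{|\cF|}{2\Lambda D_S}\le u^{H(S)}\le N_S\le\frac{|\cF|}{D_S}.\]
In particular,
\begin{equation}\label{regular}N_S\le2\Lambda u^{H(S)}\quad\text{and}\quad D_S\le|\cF|u^{-H(S)}.\end{equation}
Define $\theta$ by $u^\theta=\Lambda/\gamma$, so $\theta\to0$ as $u\to\infty$. As $H(V_1)=\log_u|\cF'|\ge p-\theta$, each non-empty $J\subseteq V_1$ has $H(J)\ge|J|-\theta\ge(1-\theta)|J|$.

Next we choose the sampling rates. Let $\mu=\alpha+2\theta$ and $\sigma=\alpha+\theta$, and let $V'=\{x\in V:H(\{x\})\ge\mu\}$. For large $u$, we have $\mu\le1/3$ and $V_1\subseteq V'$. Lemma~\ref{poly} applies to the restriction of $H$ to $V'$, because $\beta+\sigma=1-\theta$ and
\[\beta(|V'\cap V_2|-1)+\mu\le\alpha(p-1)+\alpha+2\theta\le\sigma p.\]
Let $e$, $y$ and $g$ be as in that lemma, and let $R=V'-\{e,y\}$. Choose a non-negative vector $(\rho_x)_{x\in R}$ that is maximal subject to $\rho(S)\le H(S)-\mu$ for all non-empty $S\subseteq R$, where $\rho(S)=\sum_{x\in S}\rho_x$. By maximality, each $x\in R$ lies in a set $S_x\subseteq R$ with $H(S_x)-\rho(S_x)=\mu$. For $S\subseteq R$, we have $\rho(S)\le g(S)$ and
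\[H(S+e)-\mu\ge g(S+e)=g(S)+H(\{e\})-\mu.\]
Therefore
\begin{equation}\label{noloss}H(S+e)-\rho(S)\ge1-\theta\quad\text{for all }S\subseteq R.\end{equation}

Select each $(x,v)\in R\times U$ independently with probability $u^{-\rho_x}$. Say that $\tau\in\cF'$ \emph{survives} if $(x,\tau_x)$ is selected for every $x\in R$. Let $W$ be the set of entries $\tau_e$ of surviving tuples, and let $Z$ be the set of their entries $\tau_x$ with $x\in V-\{e,y\}$. Then (ii) holds.

A coordinate $x\in R$ contributes, in expectation, at most $N_{S_x}u^{-\rho(S_x)}$ elements to $Z$. A coordinate $x\notin V'$ contributes at most $N_{\{x\}}$. Both numbers are at most $2\Lambda u^\mu$, by \eqref{regular}. Hence
\[\mathbb E(|Z|+1)\le2(p+q)\Lambda u^\mu.\]

Suppose that $v\in U$ is the $e$-entry of $k_v>0$ members of $\cF'$, and let $\xi_v$ count those that survive. Then $\mathbb E\xi_v=k_vu^{-\rho(R)}$. Grouping pairs of tuples by the subset $S$ of $R$ on which they agree gives
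\[\mathbb E\xi_v^2\le k_vu^{-2\rho(R)}\sum_{S\subseteq R}2D_{S+e}u^{\rho(S)}\le k_vu^{-2\rho(R)}\,2^{p+q}|\cF|u^{\theta-1},\]
by \eqref{regular} and \eqref{noloss}. As $\Pr(\xi_v>0)\ge(\mathbb E\xi_v)^2/\mathbb E\xi_v^2$, summing over $v$ yields
\[\mathbb E|W|\ge\frac{|\cF'|u^{1-\theta}}{2^{p+q}|\cF|}\ge\frac{u^{1-\theta}}{2^{p+q}\Lambda}.\]
Now $1-\theta-\mu=1-\alpha-3\theta$, and both $\Lambda$ and $u^\theta$ are bounded by powers of $\log u$. So, for a suitable $\kappa$, (i) holds in expectation, and hence for some outcome.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generate}]
We may assume that $m$ is large. If $d=0$, then any $t-1$ elements generate $\Omega$. So let $d\ge1$; then $t\ge3$. Call a pair $(X,U)$ of subsets of $\Omega$ \emph{complete} if each element of $\Omega$ lies in $\langle X+v\rangle$ for some $v\in U$. The pair $(\emptyset,\Omega)$ is complete, and if $(X,U)$ is complete, then $X\cup U$ generates $\Omega$.

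If $d=1$, let $\varphi(u)=2t$. If $d\ge2$, let $\alpha=\alpha(t,d)$ and $\varphi(u)=u^\alpha(\log m)^\kappa$, where $\kappa$ is a sufficiently large constant.

\begin{sublemma}\label{step}
Let $(X,U)$ be complete, where $u=|U|$ exceeds a suitable constant. Then there exist $W,Z\subseteq U$ with $|W|\ge(|Z|+1)u/\varphi(u)$ such that each $w\in W$ lies in $\langle X\cup Z\cup\{w'\}\rangle$ for some $w'\in U-w$.
\end{sublemma}
\begin{subproof}
Any distinct $e_1,\dots,e_t\in U$ lie in a member of $\mathcal C$ with at most $d$ further elements. By completeness, we can therefore choose $y_1,\dots,y_d\in U$, not necessarily distinct, so that each $e_i$ is in the closure of $X$ together with the other $t+d-1$ entries of $(e_1,\dots,e_t,y_1,\dots,y_d)$.

Suppose that $d=1$. In each tuple, $e_i\ne y_1$ for at least $t-1$ indices $i$. By averaging, we can fix an index $i$ and the entries $e_j$ with $j\ne i$ so that at least $\frac{t-1}{t}(u-t+1)\ge u/2$ choices of $e_i$ have $e_i\ne y_1$. Let $W$ consist of these choices, and $Z$ of the $t-1$ fixed entries.

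Now suppose that $d\ge2$. Then $0<\alpha<1/3$ and $(1-\alpha)(d-1)=\alpha(t-1)$. Pass to a proportion at least $2^{-td}$ of the tuples on which the relation $\{(i,j):e_i=y_j\}$ is constant. Let $s$ be the number of indices $i$ that occur in it. As the $e_i$ are distinct, at least $s$ indices $j$ occur. By the pigeonhole principle, we can fix the values of these $s$ entries $e_i$ while retaining at least $\gamma u^{t-s}$ tuples, for a constant $\gamma>0$. Delete all the coordinates that occur in the relation. There remain $p=t-s\ge2$ coordinates $e_i$, which determine the tuple, and $q\le d-s$ coordinates $y_j$. Moreover,
\[(1-\alpha)(q-1)\le\alpha(t-1)-(1-\alpha)s\le\alpha(p-1).\]
Apply Lemma~\ref{sample}, and add the $s$ fixed values to $Z$. For $w\in W$ and $\tau$ as in Lemma~\ref{sample}(ii), let $w'=\tau_y$. Each remaining $e_i$ differs from every other entry of its tuple, so $w'\ne w$.
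\end{subproof}

Given $W$ and $Z$ as in \ref{step}, colour the elements of $U$ red or blue uniformly at random, and let $W_0$ be the set of red $w\in W$ for which $w'$ is blue. For some colouring, $|W_0|\ge|W|/4$. The pair $(X\cup Z,U-W_0)$ is complete. Since $\varphi(u)/u$ is decreasing,
\[|Z|\le4|W_0|\frac{\varphi(u)}u\le4\sum_{j=u-|W_0|+1}^{u}\frac{\varphi(j)}j.\]
Start from $(\emptyset,\Omega)$, and repeat this step until $|U|=O(1)$. We obtain a generating set of size at most $4\sum_{j=1}^m\varphi(j)/j+O(1)$, as required.
\end{proof}

\section{Matroids with the weak $(t,\ell)$-property for $\ell<3t$}\label{sec:main}

In this section, $t$, $\ell$, $d$ and $M$ are as in Theorem~\ref{main}, and $(E_0,A_1,\dots,A_m)$ is the partition from Lemma~\ref{pairs}. For a circuit or cocircuit $C$ of size at most $\ell$, let $\overline C=\{i\in[m]:A_i\subseteq C\}$. Then $C-E_0=A_{\overline C}$ and $|\overline C|\le t+d$. Every $t$-subset of $[m]$ lies in $\overline C$ for some such circuit, and for some such cocircuit.

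Theorem~\ref{generate} gives a small set of pairs from which the circuits reach all the others. Contracting these pairs need not make all the others parallel. The next lemma uses the cocircuits to bound the number of corrections needed.

\begin{lemma}\label{rough}
Let $I\subseteq S\subseteq[m]$. If $A_I\subseteq\cl(E_0\cup A_{S-I})$, then $|I|=O(\sqrt{|S|+1})$.
\end{lemma}
\begin{proof}
Let $N=(M|(E_0\cup A_S))^*$. This is a contraction of $M^*$ in which $A_I$ is independent. For each $t$-set $T\subseteq I$, choose a cocircuit $D$ of $M$ of size at most $\ell$ with $T\subseteq\overline D$, and let $Y_T=(\overline D\cap S)-T$. Then $|Y_T|\le d$.

Fix $Y\subseteq S$ with $|Y|\le d$, and let $b=|E_0|+2d$. In $N/(E_0\cup A_Y)$, the set $A_{I-Y}$ has nullity at most $b$, and it contains $A_T$ as a cycle whenever $Y_T=Y$. Adding to a set a cycle that it does not contain increases its nullity. So the union of the sets $T$ with $Y_T=Y$ is a union of at most $b$ of them, and there are at most $\binom{bt}t$ such sets. Hence
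\[\binom{|I|}t\le\binom{bt}t(|S|+1)^d.\]
Since $d<t/2$, the lemma follows.
\end{proof}

\begin{lemma}\label{contract}
Let $\mathcal C$ consist of the sets $\overline C$, where $C$ is a circuit of size at most $\ell$, and let $S_0$ generate $[m]$. Then there is a set $S\subseteq[m]$ of size $O(|S_0|+1)$ such that $A_i$ is a cycle of $M/(E_0\cup A_S)$ for all $i\in[m]-S$.
\end{lemma}
\begin{proof}
Order $[m]-S_0$ as $i_1,i_2,\dots$ so that, for each $k$, there is a circuit $C_k$ of size at most $\ell$ with $i_k\in\overline{C_k}\subseteq S_0\cup\{i_1,\dots,i_k\}$. Starting with $S=S_0$, we process the indices in this order. We write $M_S=M/(E_0\cup A_S)$, and maintain that $A_i$ is a cycle of $M_S$ for each processed index $i\notin S$. Enlarging $S$ preserves this.

Consider $i=i_k$. If $A_i$ is a cycle of $M_S$, we do nothing. Otherwise, some $a\in A_i$ is a coloop of $M_S|A_i$. Since $A_{\overline{C_k}-S}$ is a cycle of $M_S$, it contains a circuit $C$ of $M_S$ through $a$. This circuit has an element $x\in A_j$ for some $j\ne i$. The index $j$ has been processed, and $x$ is not a loop, so $A_j$ is a parallel pair of $M_S$. Thus $C\cap A_j=\{x\}$ and $A_j\subseteq\cl_{M_S}(C-x)$. In particular,
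\begin{equation}\label{marked}A_j\subseteq\cl_M\big(E_0\cup A_{(S\cup\overline{C_k})-j}\big).\end{equation}
We \emph{mark} $j$, and replace $S$ by $S\cup\overline{C_k}$.

Let $I$ be the set of marked indices at the end. Each enlargement of $S$ marks exactly one of the new indices, so $|S|\le|S_0|+(t+d)|I|$. By \eqref{marked} and induction, $A_I\subseteq\cl(E_0\cup A_{S-I})$. Lemma~\ref{rough} now gives $|S|\le|S_0|+O(\sqrt{|S|+1})$, so $|S|=O(|S_0|+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Lemma~\ref{pairs}. By Theorem~\ref{generate} and Lemma~\ref{contract}, there is a set $X=E_0\cup A_S$, whose size satisfies the bound claimed for $\delta$, such that each pair outside $X$ is a cycle of $M/X$. Let $Y$ be the corresponding set for $M^*$, and let $\delta=|E_0|+2|X|+2|Y|$. For $I\subseteq[m]$,
\[r(E_0\cup A_I)\le|X|+|I|\quad\text{and}\quad r^*(E_0\cup A_I)\le|Y|+|I|.\]
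So $\lambda(A_I)\le|X|+|Y|$, proving (ii).

Taking $I=[m]$ gives $r(M)=n-r^*(M)\ge m-|Y|$. Hence $r(M/X)\ge m-|X|-|Y|$. In $M/X$, each remaining pair is a parallel pair or consists of two loops. So the restriction of $M/X$ to the pairs that meet a fixed basis is a $1$-spike. It has at least $2(m-|X|-|Y|)=n-\delta$ elements, proving (iii).
\end{proof}

\section{Constructions}\label{sec:con}

In this section, we prove Theorem~\ref{sharp}.

\subsection*{Lifts and truncations}
In~\cite{bccgw}, $t$-spikes are built by lifts and quotients. We use the free versions of these operations. For $0\le p\le r^*(M)$ and $0\le q\le r(M)$, let $M_{p,q}$ be obtained from $M$ by $p$ Higgs lifts (the dual of truncation) followed by $q$ truncations. Its rank function is
\[r_{p,q}(X)=\min\{|X|,\ r(X)+p,\ r(M)+p-q\}.\]

\begin{lemma}\label{lift}\leavevmode
\begin{enumerate}
\item $(M_{p,q})^*=(M^*)_{q,p}$.
\item A cycle of $M$ with nullity $p+1$ and size at most $r(M)-q$ is a circuit of $M_{p,q}$.
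\item If $G\oplus U_{0,p}\oplus U_{q,q}$ is a minor of $M$, then $G$ is a minor of $M_{p,q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the formula for the dual rank function. Part (ii) holds because removing any element from a cycle lowers its nullity. For (iii), contract the $p$ loops and delete the $q$ coloops. This expresses $G$ as $M/C\ba D$, where $C$ has nullity at least $p$ and $r(M\ba D)\le r(M)-q$. Then $r_{p,q}(X\cup C)=r(X\cup C)+p$ for all $X\subseteq E(G)$, so $M_{p,q}/C\ba D=G$.
\end{proof}

For a matroid $G$ and a positive integer $k$, let
\[G^{(k)}=(G\oplus U_{0,2k}\oplus U_{2k,2k})_{k,k}.\]
This matroid has $|E(G)|+4k$ elements, and each of its $k$-sets is independent and coindependent. By Lemma~\ref{lift}(iii), it has $G\oplus U_{0,k}\oplus U_{k,k}$ as a minor.

The next lemma includes Theorem~\ref{sharp}(ii).

\begin{lemma}\label{linear}
Let $t_1,t_2\ge1$ and $(a,b)\in\{(3,3),(2,4)\}$. Every matroid $G$ is a minor of a matroid on $b|E(G)|+O(1)$ elements with the $(t_1,at_1,t_2,bt_2)$-property.
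\end{lemma}
\begin{proof}
Let $k=5(t_1+t_2)$ and $G'=G^{(k)}$. If $(a,b)=(3,3)$, form $M$ by $2$-summing a copy of $U_{2,4}$ onto each element of $G'$. Each $x\in E(G')$ is replaced by a set $B_x$ that is a triangle and a triad. For $J\subseteq E(G')$, we have $r_M(B_J)=|J|+r_{G'}(J)$, and dually. If $(a,b)=(2,4)$, form $M$ by replacing each element of $G'$ by a series pair, and then each resulting element by a parallel pair. The four elements that replace an element of $G'$ form a cocircuit.

In both cases, $E(M)$ is partitioned into $a$-element circuits, and also into $b$-element cocircuits. As the $k$-sets of $G'$ are independent and coindependent, any $t_1$ of these circuits form a cycle of nullity $t_1$ in $M$, and any $t_2$ of these cocircuits form a cycle of nullity $t_2$ in $M^*$. Also, $M$ has rank and corank at least $k$, and has $G'$ as a minor. By Lemma~\ref{lift}, $M_{t_1-1,t_2-1}$ is the required matroid.
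\end{proof}

\subsection*{Matroids with many small circuits}
Below the threshold $3t$, it is enough to construct a matroid of large rank that satisfies the condition on circuits alone.

\begin{lemma}\label{double}
Let $c>t$. Let $N$ be a matroid in which every $(c-1)$-set is independent, every $c$-set is coindependent, and every $t$-set lies in a $c$-element circuit. Then every matroid $G$ with at most $r(N)-4c$ elements is a minor of a matroid on $2|E(N)|$ elements with the $(t,2c)$-property.
\end{lemma}
\begin{proof}
Let $G'=G^{(c)}$, and identify $E(G')$ with an independent set $Z$ of $N$. For $X\subseteq E(N)$, let
\[r'(X)=\min_{F\subseteq Z}\big(r_N(X\cup F)-|F|+r_{G'}(F)\big).\]
The expression being minimised is submodular in the pair $(X,F)$, so $r'$ is submodular. It is also non-decreasing, and $0\le r'\le r_N$. Hence it is the rank function of a matroid $N'$. For $X\subseteq Z$, the expression equals $|X-F|+r_{G'}(F)$, whose minimum is $r_{G'}(X)$. Thus $N'|Z=G'$.

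The expression is at least $r_N(X)$ if $F$ is independent in $G'$, and at least $r_{G'}(F)\ge c$ otherwise. So each $c$-element circuit of $N$ is a circuit of $N'$. Each spanning set of $N$ spans $N'$, so every $c$-set is coindependent in $N'$.

Form $M$ by replacing each element of $N'$ by a series pair. Any $t$ elements of $M$ lie in a $2c$-element circuit. Any $c$ of the pairs form a cycle of nullity $c$ in $M^*$. Moreover, $r(M)\ge|E(N)|\ge4c$ and $r^*(M)=r^*(N')\ge r^*(G')\ge2c$. By Lemma~\ref{lift}, $M_{0,c-1}$ has the $(t,2c)$-property and has $G$ as a minor.
\end{proof}

We obtain $N$ from a locally sparse random hypergraph, using the count ``vertices minus edges'' familiar from Hrushovski's construction~\cite{hrushovski}. Our hypergraph has far more edges than vertices, so we apply the count only to small families of edges, and then truncate. Random set systems are used for a related purpose, without the matroid axioms, in~\cite{dggw}.

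\begin{lemma}\label{random}
Let $t,d\ge2$ and $c=t+d$. For all large $m$, there is a matroid $N$ on $[m]$ of rank $\Omega(m^{\alpha(t,d)}/\log m)$ that satisfies the hypotheses of Lemma~\ref{double}.
\end{lemma}
\begin{proof}
Let $\eta=1/\ln m$ and $K=\lfloor\varepsilon m^{\alpha(t,d)}\rfloor$, where $\varepsilon>0$ is a constant chosen below.

\begin{sublemma}\label{sparse}
There are $c$-sets $C_T\supseteq T$, one for each $t$-set $T\subseteq[m]$, such that $|C_{\cT}|-|\cT|\ge\max\{c-1,\eta|\cT|\}$ for each non-empty family $\cT$ of at most $K$ such $t$-sets.
\end{sublemma}
\begin{subproof}
Choose the sets $C_T$ independently and uniformly. For $2\le s\le K$, let $v=v_s=s+c-2+\lfloor\eta s\rfloor$, so $s\le v-t$ and $v\le cs$. For each $v$-set $W$, and each family $\cT$ consisting of $s$ of its $t$-subsets, consider the event that $C_{\cT}\subseteq W$. It suffices to avoid all these events.

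Such an event is determined by $s$ variables and has probability at most $(v/m)^{ds}$. For a fixed $t$-set $T$, the contribution of a given $s$ to the sum in Lemma~\ref{lll} is therefore at most
\[2^s\binom m{v-t}\binom{v^t}{s-1}\Big(\frac vm\Big)^{ds}\le\Gamma_0^s\Big(\frac ms\Big)^{v-t-ds}s^{(t-1)(s-1)},\]
for a constant $\Gamma_0$; here we used $\binom ab\le(3a/b)^b$. Now $v-t-ds\le\eta s-1-(d-1)(s-1)$ and $m^\eta<3$. With $\Gamma=3\Gamma_0$, the contribution is thus at most
\[\Gamma^s\,\frac sm\Big(\frac{s^{t+d-2}}{m^{d-1}}\Big)^{s-1}\le\frac{\Gamma s}m\big(\Gamma\varepsilon^{t+d-2}\big)^{s-1}.\]
Choose $\varepsilon$ so that $\Gamma\varepsilon^{t+d-2}\le1/2$. Then the sum over $s$ is $O(1/m)$, and Lemma~\ref{lll} applies.
\end{subproof}

Let $R=\lfloor\eta K/2\rfloor$. For $X\subseteq[m]$, define
\[f(X)=\min_{|\cT|\le K}\big(|X\cup C_{\cT}|-|\cT|\big)\quad\text{and}\quad r(X)=\min\{f(X),R\},\]
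where $\cT$ may be empty. Then $r$ is non-decreasing, and $0\le r(X)\le|X|$. We check submodularity for sets $X$ and $X'$. If $r(X)=R$ or $r(X')=R$, it follows from monotonicity. Otherwise, let $\cT$ and $\cT'$ attain $f(X)$ and $f(X')$. By \ref{sparse}, each has size less than $R/\eta\le K/2$. So we may use $\cT\cup\cT'$ for $X\cup X'$, and $\cT\cap\cT'$ for $X\cap X'$. This gives $f(X\cup X')+f(X\cap X')\le f(X)+f(X')$.

Thus $r$ is the rank function of a matroid $N$. Every set of size at least $R+K$ has rank $R$. So, for large $m$, we have $r(N)=R\ge c$, and every $c$-set is coindependent. Every $(c-1)$-set is independent, by \ref{sparse}. Finally, $r(C_T)\le c-1$, so each $C_T$ is a circuit.
\end{proof}

Theorem~\ref{sharp}(i) follows from Lemmas~\ref{double} and~\ref{random}, with $m=\lfloor n/2\rfloor$.

\subsection*{The case $d=1$}
For $k\ge4$, the affine geometry $AG(k,2)$ satisfies the hypotheses of Lemma~\ref{double} with $t=3$ and $c=4$. So the logarithmic bounds in Theorem~\ref{main} and Corollary~\ref{width} are attained for $(t,\ell)=(3,8)$.

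Now let $t\ge4$, and let $N$ be a matroid in which every $t$-set lies in a $(t+1)$-element circuit. Such matroids were studied by Akkari and Oxley~\cite{ao}. Let $x$ be an element of a cocircuit $D$, and let $B$ be a basis of $N\ba D$. Each $(t-1)$-subset $A$ of $B$ lies in a circuit $A\cup\{x,y_A\}$, and $y_A\in D$ by orthogonality. The elements $y_A$ are distinct, as otherwise eliminating $x$ would give a circuit in the basis $B+y_A$. So, if $r(N)$ is large, then all cocircuits are large, and Lemma~\ref{double} applies with $c=t+1$.

Hence a constant bound on branch-width for the $(t,2t+2)$-property would bound $r(N)$. Note that $N$ has girth at least five and no independent flat of size $t$. Geelen has conjectured that all matroids with these two properties have bounded rank; see Ge~\cite{ge}, who proves this when a uniform minor is excluded.

\section{Matroids with the weak $(t_1,\ell_1,t_2,\ell_2)$-property}\label{sec:four}

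\begin{proof}[Proof of Theorem~\ref{four}]
Let $a=\lfloor\ell_1/t_1\rfloor$ and $b=\lfloor\ell_2/t_2\rfloor$. By duality, we may assume that $2\le a\le b$. If $a+b\ge6$, then $a\ge3$ or $b\ge4$, and (ii) follows from Lemma~\ref{linear}.

So let $a=2$ and $b\le3$, and let $M$ be an $n$-element matroid with the weak $(t_1,\ell_1,t_2,\ell_2)$-property. Fix $0<\varepsilon<1$; implicit constants may now also depend on $\varepsilon$. Let $\ell=\max\{\ell_1,\ell_2\}$ and $L=\ell(\ell+1)$. Choose $k$ with $(1-\varepsilon^L)^k\le\varepsilon$, and let $K=kL$. Let $\Gamma$ be the graph on $E(M)$ whose edges are the two-element virtual circuits. A \emph{block} is the vertex set of a component of $\Gamma$ that has size two or three and is a virtual cocircuit.

We first show that all but $O(1)$ elements lie in blocks. Every element is in a cocircuit of size at most $\ell$, so no virtual circuit is a singleton, by Lemma~\ref{orth}. By Lemma~\ref{most} and its dual, $\Gamma$ has $O(1)$ isolated vertices, and all but $O(1)$ elements lie in a virtual cocircuit of size at most three. By Lemma~\ref{orth}, each virtual cocircuit is a union of components of $\Gamma$. So, if a non-trivial component $B$ meets a virtual cocircuit of size at most three, then either $B$ is a block, or $B+z$ is a virtual cocircuit for some isolated vertex $z$. In the second case, $B$ meets every circuit of size at most $\ell$ through $z$, by the dual of Lemma~\ref{orth}. Each $z$ therefore accounts for at most $\ell$ such components, which proves the claim.

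Let $X_0$ contain each element independently with probability $\varepsilon$. A virtual circuit $P$ lies in circuits $C_1,\dots,C_k$ of size at most $L$ such that the sets $C_i-P$ are pairwise disjoint. With probability at least $1-\varepsilon$, one of these sets lies in $X_0$, in which case $P-X_0$ is a cycle of $M/X_0$. The same holds in the dual. Call a block \emph{good} if it avoids $X_0$, each of its edges is a cycle of $M/X_0$, and it is itself a cycle of $M^*/X_0$. Each block is good with probability at least $1-7\varepsilon$. So we can choose $X_0$ such that the set $X$ of elements outside the good blocks has size at most $7\varepsilon n+O(1)$. Note that $X_0\subseteq X$.

Let $m$ be the number of good blocks. Each is dependent in $M^*/X$, so $r^*(M)\le n-m$. Hence $r(M/X)\ge m-|X|$. In $M/X$, each good block consists of loops or of mutually parallel elements. The restriction of $M/X$ to the blocks that meet a fixed basis is therefore a direct sum of copies of $U_{1,2}$ and $U_{1,3}$. It omits at most $|X|$ good blocks, so it has at least $n-4|X|\ge(1-28\varepsilon)n-O(1)$ elements. As $\varepsilon$ was arbitrary, (i) follows.
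\end{proof}

\end{document}
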